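\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{O}_w^1}
\DeclareMathOperator{\diag}{diag}

\title{On the growth of geodesic continued fractions\\ and Lagrange's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bekki proved that geodesic continued fractions are periodic for number fields of unit rank one, and that a period generates a subgroup of finite index in the unit group. We treat all ranks without changing the algorithm, and we prove a converse. Periodicity itself fails in higher rank. It is replaced by slow growth of the number $N(X)$ of distinct products of consecutive partial quotients having norm at most $X$. For every real vector $\alpha$, the expansion of Lagarias and Beukers satisfies $N(X)=O(\log X)$ if $\Q+\sum\Q\alpha_i$ is a field, and $N(X)\gg(\log X)^2$ otherwise. The exponent $2$ is optimal in every dimension. This follows from a trichotomy valid for all geodesic rays. We also show that, for any number field, the periods along a generic geodesic in a Heegner object generate the whole group of norm one units of the associated order.
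\end{abstract}

\tableofcontents

\section{Introduction}

The continued fraction $[a_0,a_1,\dots]$ of an irrational number $\alpha>0$ can be recorded as the infinite word
\[
A_1A_2A_3\cdots=\mathsf R^{a_0}\mathsf L^{a_1}\mathsf R^{a_2}\cdots,\qquad
\mathsf R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\mathsf L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
For any sequence $(A_k)$ in $SL_n(\Z)$, call the matrix $A_{k+1}\cdots A_l$ $(k\le l)$ a \emph{block product} of length $l-k$. Counting distinct matrices, put
\[
P(m)=\#\{\text{block products of length}\le m\},\qquad
N(X)=\#\{\text{block products of norm}\le X\}.
\]
An eventually periodic sequence has $P(m)=O(m)$. Since $\mathsf R$ and $\mathsf L$ generate a free monoid, the theorems of Lagrange and of Morse and Hedlund \cite{MH} combine as follows.

\begin{theo}[Lagrange, Morse--Hedlund]\label{I:classical}
If $\alpha$ is a quadratic irrational, then $P(m)=O(m)$. For every other irrational $\alpha>0$ one has $P(m)\ge m^2/2$.
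\end{theo}

Geodesic continued fractions, introduced by Lagarias \cite{Lag} and developed by Beukers \cite{Beu} and Bekki \cite{Bek}, give such a sequence in every dimension. One fixes a fundamental domain $\F$ for $SL_n(\Z)$ in $\h^n=GL_n(\R)/\R^\times O(n)$ and lists the tiles $B_0\F,B_1\F,\dots$ along a geodesic ray. The partial quotients are $A_k=B_{k-1}^{-1}B_k$. A basis $w$ of a number field of degree $n$ defines a flat in $\h^n$, its Heegner object, whose dimension is the unit rank. It also defines an order, whose group of norm one units we denote by $\U$.

\begin{theo}[{Bekki \cite[Theorem 3.3.1]{Bek}}]\label{I:bekki}
Suppose that the unit rank is one, so that the Heegner object is a geodesic $\varpi$. Then there are $k<l$ such that $B_k^{-1}\varpi$ and $B_l^{-1}\varpi$ differ by a nonzero shift of the parameter, and $B_lB_k^{-1}$ generates a subgroup of finite index in $\U$.
\end{theo}

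This covers fields of degree at most four, and \cite{Bek} has a variant for quadratic extensions of relative unit rank one. Our aim is to remove the hypothesis on the rank, to prove a converse, and to obtain all the units.

In Section \ref{S:heeg} we define \emph{Heegner geodesics}, which are rays in the Heegner objects of products of number fields. We also define \emph{semistable} rays, those along which no sublattice of $\Z^n$ has covolume tending to zero. In Section \ref{S:gcf} we prove the following. The \emph{complete quotients} of a ray with endpoint $\xi$ are the points $B_k^{-1}\xi$.

\begin{theo}[Theorem \ref{T:tri}]\label{I:tri}
For every expansion of every geodesic ray $\varpi$ in $\h^n$, exactly one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item The expansion terminates.
\item The $B_k$ follow a Heegner geodesic at bounded distance, and $N(X)\asymp\log X$.
\item $N(X)\gg(\log X)^2$.
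\end{enumerate}
If $\varpi$ is semistable, then {\rm (ii)} holds if and only if $\varpi$ is asymptotic to a Heegner geodesic, and if and only if there are finitely many complete quotients.
\end{theo}

Section \ref{S:app} contains the applications. The geodesics of Lagarias and Beukers are given by the quadratic forms $\sum_i(p_i-q\alpha_i)^2+\tau q^2$ with $\tau\to0$. They depend only on the real vector $\alpha$ and involve no conjugates. For them we obtain an analogue of Theorem \ref{I:classical} with no hypothesis on $\alpha$.

\begin{theo}[Theorem \ref{T:lag}, Proposition \ref{P:sharp}]\label{I:lag}
Let $\alpha\in\R^{n-1}$ and $K_\alpha=\Q+\Q\alpha_1+\dots+\Q\alpha_{n-1}$.
\begin{enumerate}[{\rm (i)}]
\item If $K_\alpha$ is a field, then $P(m)=O(m)$ and $N(X)=O(\log X)$.
\item Otherwise $P(m)/m\to\infty$ and $N(X)\gg(\log X)^2$.
\item For every $n\ge2$ there are uncountably many $\alpha$ with $\dim_\Q K_\alpha=n$ and $N(X)\asymp(\log X)^2$.
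\end{enumerate}
\end{theo}

Next, let $J$ be the finite set of $C\in SL_n(\Z)$ with $C\F\cap\F\ne\emptyset$. It does not depend on the field. We call $\epsilon$ a \emph{period} of an expansion if $CB_k^{-1}w=\epsilon B_l^{-1}w$ for some $k,l$ and some $C\in J$.

\begin{theo}[Theorem \ref{T:units}]\label{I:units}
Let $w$ be a basis of a number field of positive unit rank. For every direction in the Heegner object outside finitely many hyperplanes, the periods of any expansion in that direction generate $\U$. In rank one there is no exceptional direction.
\end{theo}

One would prefer to keep literal periodicity, but this is impossible. We show in Theorem \ref{T:per} that a fixed direction is periodic for only finitely many totally real fields of degree $n\ge3$ without intermediate subfields. Section \ref{S:ex} gives examples.

Three limitations should be stated. We treat only the archimedean algorithm. We prove the quadratic lower bound for $P(m)$, as opposed to $N(X)$, only for bounded rays. Finally, for the single geodesic of Lagarias and Beukers we obtain a subgroup of finite index only in unit rank at most two.

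\paragraph{Relation to preceding works}

\subparagraph{Lagrange's theorem}
Periodic algorithms of other kinds have been studied for cubic vectors by Karpenkov \cite{Ka1,Ka2} and Tagnon \cite{Tag}. German and Lakshtanov \cite{GL} proved a Lagrange theorem for Klein polyhedra. For geodesic continued fractions on $\h^n$, the closest result that we know is Theorem \ref{I:bekki}.

Minkowski \cite{Mi1} characterized algebraic numbers by the finiteness of the set of complete quotients of his own algorithm. Andersen and Duke \cite{AD} give an account and ask for versions for systems of forms. The last assertion of Theorem \ref{I:tri} is an analogue of this criterion for arbitrary weighted flags. As far as we know, the characterization by growth, the gap and its optimality are new for $n\ge3$.

\subparagraph{Units}
That Heegner objects are compact modulo $SL_n(\Z)$ is a form of Dirichlet's theorem, and it gives the easy half of Theorem \ref{I:tri}. Buchmann \cite{Bu} computes unit groups by exploring a graph of reduced lattices. Buchmann and Peth\H{o} \cite{BP} obtain independent units by reducing in several directions. Theorem \ref{I:units} uses a single geodesic.

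\subparagraph{Reduction theory}
Our semistability is that of filtered vector spaces as in \cite{FW}. Section \ref{S:cusp} uses the canonical filtration of a lattice, as in \cite{Gr}, and the concave weights of Eskin, Margulis and Mozes \cite{EMM}.

\section{Preliminaries on Heegner geodesics}\label{S:heeg}

\subsection{Definitions}

Let $n\ge2$, $\Gamma=SL_n(\Z)$ and $G=\{g\in GL_n(\R):|\det g|=1\}$. The class $[g]\in\h^n=G/O(n)$ corresponds to the quadratic form $x\mapsto|xg|^2$ on row vectors, up to scaling. We write $\|\cdot\|$ for the operator norm and $x^+=\max(x,0)$. In a product of matrices, $O(1)$ denotes a factor that stays in a compact subset of $G$. Implied constants may depend on the ray and on the fundamental domain.

A \emph{ray} is a map
\[
\varpi(t)=[ge^{tD}]\quad(t\ge0),\qquad g\in G,\quad D=\diag(d_1,\dots,d_n)\ne0,\quad \textstyle\sum d_i=0 .
\]
A matrix that is diagonalizable over $\R$ defines a filtration of the column space. Its member of weight $c\in\R$ is the sum of the eigenspaces with eigenvalue at least $c$. The \emph{endpoint} $\xi$ of $\varpi$ is the filtration of $gDg^{-1}$. Two rays are \emph{asymptotic} if $g_1e^{tD_1}=ge^{tD}O(1)$. The entries of $e^{-tD}g^{-1}g_1e^{tD_1}$ show that this holds exactly when the endpoints are equal.

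For a subspace $W$ of the row space $\Q^n$, let $v_W(t)$ be the covolume of $(W\cap\Z^n)ge^{tD}$ in its real span, with $v_{0}=1$. In Pl\"ucker coordinates,
\begin{equation}\label{E:exp}
v_W(t)^2=\sum_s c_se^{2st},\qquad c_s\ge0,
\end{equation}
where $s$ runs over the distinct values of $\sum_{i\in I}d_i$ with $\#I=\dim W$.

\begin{dfn}
A ray is \emph{bounded} if its image in $\Gamma\backslash\h^n$ is relatively compact. It is \emph{semistable} if no $v_W(t)$ tends to $0$ as $t\to\infty$.
\end{dfn}

Bounded rays are semistable.

\subsection{Heegner geodesics and units}

Let $F$ be a product of number fields of total degree $n$. Put $F_\R=F\otimes\R$, and let $w={}^t(w_1,\dots,w_n)$ be a $\Q$-basis of $F$. Define $\iota:F_\R\to M_n(\R)$ by $\iota(x)w=xw$. Let $H$ be the space of $d\in F_\R$ which have trace zero in each factor and for which $d_\sigma:=\sigma(d)$ is real for every homomorphism $\sigma:F\to\C$.

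Identify $F_\R\simeq\R^{r_1}\times\C^{r_2}\simeq\R^n$. Let $\Omega\in G$ be a multiple of the matrix whose rows are the $w_i$. For $d\in H$, the matrix $\Omega^{-1}\iota(d)\Omega$ is diagonal with entries $d_\sigma$.

\begin{dfn}
The \emph{Heegner object} of $w$ is $\Pi:H\to\h^n$, $\Pi(d)=[\iota(e^d)\Omega]$. For $d\in H\setminus\{0\}$, the \emph{Heegner geodesic} with direction $d$ is $\varpi_{w,d}(t)=\Pi(td)$.
\end{dfn}

When $F$ is a field, $\Pi$ is the archimedean Heegner object of \cite{Bek}. Put $\U=\{\epsilon\in F:\iota(\epsilon)\in\Gamma\}$, and define $L:\U\to H$ by $L(\epsilon)_\sigma=\log|\sigma(\epsilon)|$. By Dirichlet's theorem for orders, $L$ has finite kernel and its image $\Lambda$ is a lattice in $H$. Multiplication by a complex number of modulus one is orthogonal, so
\begin{equation}\label{E:equiv}
\iota(\epsilon)\Pi(d)=\Pi(d+L(\epsilon)).
\end{equation}

\begin{lem}\label{L:alg}
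Let $\varpi$ be semistable, and let $E\subset M_n(\Q)$ be a commutative semisimple subalgebra. Suppose that the endpoint of $\varpi$ is the filtration of some $Z\in E\otimes\R$ with real eigenvalues. Then $\varpi$ is asymptotic to a Heegner geodesic.
\end{lem}

\begin{proof}
Decompose the row space $\Q^n$ into simple $E$-modules $W_j$, and identify each $W_j$ with a quotient field $F_j$ of $E$. The standard basis of $\Q^n$ becomes a basis $w$ of $F=\prod F_j$, and $E\subset\iota(F)$. Thus $Z=\iota(d)$ with all $d_\sigma$ real.

Since $ge^{tD}=e^{tZ}O(1)$, we have $v_{W_j}(t)\asymp e^{\tau_jt}$, where $\tau_j$ is the trace of $d$ in the $j$-th factor. Semistability gives $\tau_j\ge0$, and $\sum\tau_j=0$. Hence $d\in H$, and $\varpi_{w,d}$ has the same endpoint as $\varpi$.
\end{proof}

\begin{lem}\label{L:line}
Let $D$ be a positive multiple of $\diag(1,\dots,1,1-n)$. Write the hyperplane in the endpoint of $\varpi$ as $z^\perp$, where $z$ is a row vector whose coordinates span a $\Q$-space $K\ni1$. Then $\varpi$ is semistable if and only if $\dim_\Q K=n$. In that case, $\varpi$ is asymptotic to a Heegner geodesic if and only if $K$ is a field.
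\end{lem}

\begin{proof}
The row $zg$ is a multiple of $(0,\dots,0,1)$. By \eqref{E:exp}, a proper subspace $W$ therefore has $v_W\to0$ exactly when $z\in W\otimes\R$. This proves the first assertion.

Suppose that $K\subset\R$ is a field of degree $n$. Let $w$ be the basis dual to $z$ for the trace form. Then $z^\perp\otimes\C$ is spanned by the eigenvectors $\sigma(w)$ of $\iota(K)$, with $\sigma$ different from the inclusion. So $\varpi$ is asymptotic to $\varpi_{w,d}$, where $d_\sigma$ is proportional to $1-n$ at the inclusion and to $1$ elsewhere.

Conversely, let $\varpi$ be asymptotic to $\varpi_{w,d}$. Then $\iota(F)$ preserves $z^\perp$, so $z\iota(x)=\chi(x)z$ for a ring homomorphism $\chi:F\to\R$. It is injective because the coordinates of $z$ are independent over $\Q$. As $\chi(F)K\subset K$ and $1\in K$, a comparison of dimensions gives $K=\chi(F)$, which is a field.
\end{proof}

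\section{Geodesic continued fractions}\label{S:gcf}

\subsection{The algorithm}

For $c\ge1$, the Siegel set $\Sigma_c$ consists of the points $[uy]$ with $u$ upper unipotent, $|u_{ij}|\le c$, and $y=\diag(y_1,\dots,y_n)$, $0<y_{i+1}\le cy_i$. Every compact set lies in a Siegel set. We use Siegel's finiteness theorem \cite[Th\'eor\`eme 4.6]{Bo}:
\begin{itemize}
\item[(S)] For given $b$ and $c$, only finitely many $\gamma\in M_n(\Z)$ with $1\le|\det\gamma|\le b$ satisfy $\gamma\Sigma_c\cap\Sigma_c\ne\emptyset$.
\end{itemize}

Fix a closed set $\F$ with $\Gamma\F=\h^n$ which lies in a Siegel set and is defined by finitely many polynomial inequalities in the entries of $g\,{}^tg$. The LLL-reduced set used in \cite{Beu,Bek} is an example. So is the Minkowski domain used in \cite{Lag}, with the basis in reverse order and without sign conditions. By (S), the tiles $B\F$ form a locally finite family, and $J=\{C\in\Gamma:C\F\cap\F\ne\emptyset\}$ is finite.

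The following is the forward loop of \cite[Algorithm 1]{Bek}, with an additive parameter.

\begin{algo}
Put $t_0=0$ and choose $B_0\in\Gamma$ with $\varpi(0)\in B_0\F$. Given $t_k$ and $B_k$, put
\[
t_{k+1}=\sup\{t\ge t_k:\varpi([t_k,t])\subset B_k\F\}.
\]
Stop if $t_{k+1}=\infty$. Otherwise choose $B_{k+1}\in\Gamma$ such that $B_{k+1}\F$ contains $\varpi([t_{k+1},t])$ for some $t>t_{k+1}$, and put $A_{k+1}=B_k^{-1}B_{k+1}$.
\end{algo}

Any output is called an \emph{expansion} of $\varpi$. Our results hold whatever choices are made.

\begin{lem}\label{L:mult}
The algorithm is well defined, $A_k\in J$, and $t_k\to\infty$ if it does not stop. There is $\mu=\mu(\F)$ such that no matrix occurs more than $\mu$ times among the $B_k$.
\end{lem}

\begin{proof}
Along $B^{-1}\varpi$, each polynomial defining $\F$ is a real exponential sum with a bounded number of terms. By Rolle's theorem it vanishes identically or has boundedly many zeros. So $\varpi^{-1}(B\F)$ is a union of at most $\mu$ disjoint closed intervals or points. Together with local finiteness, this shows that $B_{k+1}$ exists and that the $t_k$ do not accumulate. Each occurrence of $B$ ends at the right end of a different one of these intervals. Finally $\varpi(t_k)\in B_{k-1}\F\cap B_k\F$.
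\end{proof}

A \emph{coding} of $\varpi$ is a map $B:[0,\infty)\to\Gamma$ such that $B(t)^{-1}\varpi(t)$ stays in some Siegel set. An expansion gives a coding, with $B(0)=B_0$ and $B(t)=B_k$ on $(t_k,t_{k+1}]$. The block products and the complete quotients of a coding are
\[
M(s,t)=B(s)^{-1}B(s+t)\quad(s,t\ge0)\qquad\text{and}\qquad B(s)^{-1}\xi\quad(s\ge0).
\]
By (S), two codings of a ray differ by right factors from a finite set. So the choice of coding does not affect the orders of growth of $N(X)$ considered here, or the finiteness of the set of complete quotients.

\subsection{Bounded rays}

If $\varpi$ is bounded, then $p(s):=B(s)^{-1}ge^{sD}$ stays in a compact subset of $G$. We have
\begin{equation}\label{E:M}
M(s,t)=p(s)\,e^{tD}\,p(s+t)^{-1},\qquad \log\|M(s,t)\|=t\max_id_i+O(1).
\end{equation}

\begin{prop}\label{P:heeg}
Let $\varpi$ be asymptotic to $\varpi_{w,d}$. Then $\varpi$ is bounded, and
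\begin{equation}\label{E:line}
B(t)=\iota(\epsilon_t)C_t,\qquad \epsilon_t\in\U,\qquad L(\epsilon_t)=td+O(1),
\end{equation}
with $C_t$ in a finite set. There are finitely many complete quotients. For $T\ge1$, the $M(s,t)$ with $t\le T$ take $O(T)$ values, and $N(X)\asymp\log X$.
\end{prop}

\begin{proof}
Choose $\epsilon_t$ with $L(\epsilon_t)=td+O(1)$. Then $ge^{tD}=\iota(e^{td})O(1)=\iota(\epsilon_t)O(1)$. So $\varpi$ is bounded and $t\mapsto\iota(\epsilon_t)$ is a coding, which gives \eqref{E:line}. Since $\iota(\epsilon_t)$ commutes with $\iota(d)$, we have $B(t)^{-1}\xi=C_t^{-1}\xi$.

Next, $M(s,t)=C_s^{-1}\iota(\epsilon_{s+t}/\epsilon_s)C_{s+t}$, and $L(\epsilon_{s+t}/\epsilon_s)=td+O(1)$. A bounded neighborhood of the segment $[0,T]d$ contains $O(T)$ points of $\Lambda$. The estimate for $N$ now follows from \eqref{E:M}.
\end{proof}

\begin{prop}\label{P:finite}
A bounded ray with finitely many complete quotients is asymptotic to a Heegner geodesic.
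\end{prop}

\begin{proof}
There are $s$ and arbitrarily large $t$ such that the complete quotients at $s$ and $s+t$ coincide. Then $q=p(s+t)^{-1}p(s)$ preserves the filtration of $D$, and
\[
\gamma:=B(s+t)B(s)^{-1}=(ge^{sD})\,e^{tD}q\,(ge^{sD})^{-1}.
\]
So $\gamma\in\Gamma$ preserves $\xi$. As $q^{\pm1}$ is bounded, the eigenvalues of $\gamma$ on the graded piece of weight $c$ have modulus $e^{ct+O(1)}$. For large $t$, the characteristic polynomials $\chi_c$ on these pieces are therefore pairwise coprime.

Choose $f\in\R[x]$ with $f\equiv c\pmod{\chi_c}$ for every weight $c$. Let $\gamma_0\in\Q[\gamma]$ be the semisimple part of $\gamma$. Then $Z=f(\gamma_0)$ is semisimple, preserves $\xi$, and acts by $c$ on the piece of weight $c$. Hence its filtration is $\xi$, and Lemma \ref{L:alg} applies with $E=\Q[\gamma_0]$.
\end{proof}

The next proposition is the counterpart of the Morse--Hedlund theorem.

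\begin{prop}\label{P:gap}
A bounded ray with infinitely many complete quotients satisfies $N(X)\gg(\log X)^2$.
\end{prop}

\begin{proof}
\emph{Step 1: separation times.} For $x,x'\in G$ put
\[
\theta(x,x')=\min_{q}\ \min_{d_j>d_i}\frac{-\log|q_{ij}|}{d_j-d_i}\in(-\infty,\infty],\qquad
\Delta_T(x,x')=\max_q\|e^{-TD}qe^{TD}\|,
\]
where $q$ runs over $x^{-1}x'$ and its inverse. Thus $\theta(p(s),p(s'))=\infty$ exactly when the complete quotients at $s$ and $s'$ coincide. The $(i,j)$ entry of $e^{-TD}qe^{TD}$ is $q_{ij}e^{(d_j-d_i)T}$. Let $\delta$ and $\delta'$ be the least and greatest positive values of $d_j-d_i$. For $x,x'$ in a bounded set and $T\ge0$, it follows that
\begin{equation}\label{E:sep}
\delta\,(T-\theta(x,x'))^+\le\log\Delta_T(x,x')\le\delta'\,(T-\theta(x,x'))^++O(1).
\end{equation}
Also $\Delta_T(x,x'')\le\Delta_T(x,x')\Delta_T(x',x'')$, and $\theta$ is bounded below on a bounded set. Hence each bounded set has a constant $c_0>0$ with
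\begin{equation}\label{E:ultra}
\theta(x,x'')\ge\min\{\theta(x,x'),\theta(x',x'')\}-c_0 .
\end{equation}

\emph{Step 2: every separation time occurs.} Let $T\ge0$. There are infinitely many complete quotients and $p$ is bounded, so we can find $s,s'$ with $T<\theta(p(s),p(s'))<\infty$. Put $\tau=\theta(p(s),p(s'))-T$ and
\[
x=M(s,\tau)^{-1}p(s)e^{\tau D},\qquad x'=M(s,\tau)^{-1}p(s')e^{\tau D}.
\]
Then $\theta(x,x')=T$, and $x^{-1}x'$ is bounded by \eqref{E:sep}, uniformly in $T$. By \eqref{E:M}, we have $x=p(s+\tau)$ and $x'=Cp(s'+\tau)$ with $C=M(s,\tau)^{-1}M(s',\tau)\in\Gamma$. So $C$ lies in a finite set $J_1\ni I$ independent of $T$. Thus the bounded set $\K=J_1\{p(s):s\ge0\}$ contains a pair with $\theta=T$ for every $T\ge0$. Let $c_0$ be the constant in \eqref{E:ultra} for $\K$.

\emph{Step 3: for every $m\ge1$, $\K$ contains $m$ points whose mutual separation times are at most $5c_0m$.} This is clear for $m=1$. Suppose that $m$ such points are given, and put $T=5c_0m$. Choose $x,x'\in\K$ with $\theta(x,x')=T+3c_0$. If neither can be added, there are $z,z'$ among the given points with
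\[
\theta(x,z)>T+5c_0,\qquad\theta(x',z')>T+5c_0 .
\]
If $z=z'$, then \eqref{E:ultra} gives $\theta(x,x')>T+4c_0$. If $z\ne z'$, two applications of it give $\theta(z,z')\ge T+c_0$. Both conclusions are false.

\emph{Step 4: counting.} Let $T$ be large. By Step 3, $\K$ contains $\gg T$ points with mutual separation times at most $T/2$. A proportion at least $1/\#J_1$ of them have the same factor in $J_1$. So there are $\gg T$ times $s$ for which the $p(s)$ have mutual separation times at most $T/2$.

For two such times, $M(s,T)=M(s',T)$ would give
\[
e^{-TD}p(s)^{-1}p(s')e^{TD}=p(s+T)^{-1}p(s'+T)=O(1),
\]
contrary to \eqref{E:sep}. Hence $M(\cdot,T)$ takes $\gg T$ values. By \eqref{E:M}, these sets of values are disjoint when $T$ runs over an arithmetic progression of sufficiently large difference. Summing over its terms up to a small multiple of $\log X$ proves the proposition.
\end{proof}

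\begin{rmk}
By Lemma \ref{L:mult}, an expansion of a bounded ray makes $O(T)$ steps in any time interval of length $T\ge1$. So Step 4 also gives $P(m)\gg m^2$ under the hypothesis of Proposition \ref{P:gap}.
\end{rmk}

\subsection{Siegel sets and unbounded rays}\label{S:cusp}

Now let $\varpi$ be any ray, with a coding $B$. Write the Iwasawa decomposition as
\[
B(t)^{-1}ge^{tD}=u(t)y(t)\kappa(t),\qquad\kappa(t)\in O(n),
\]
where $u(t)$ and $y(t)$ satisfy the inequalities of a fixed Siegel set. Put $D(t)=\kappa(t)D\kappa(t)^{-1}$, which is symmetric. We often omit $t$ from $u,y,\kappa$.

\begin{dfn}
The coding is \emph{regular} if $yD(t)y^{-1}$ is bounded for $t\ge0$. It is \emph{tame} if for every $\eta>0$ there is $R$ such that $|D(t)_{ij}|\le\eta$ whenever $y_i(t)/y_j(t)\ge R$.
\end{dfn}

A regular coding is tame.

\begin{lem}\label{L:unip}
If the coding is not regular, then $N(X)\gg X^{1/(n-1)}$.
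\end{lem}

\begin{proof}
Fix $t$, and let $e^{sD(t)}=u'_sy'_s\kappa'_s$ be the Iwasawa decomposition for $0\le s\le1$. The factors are continuous in $s$ and bounded uniformly in $t$. We have
\[
B(t)^{-1}\varpi(t+s)=[\nu(s)\,yy'_s],\qquad \nu(s)=uyu'_sy^{-1}.
\]
The path $\nu$ lies in the upper unipotent group, and $\nu(0)$ is bounded.

We claim that $\nu(1)$ is unbounded as $t$ varies. Indeed,
\[
ye^{2D(t)}y^{-1}=(yu'_1y^{-1})\,(y'_1)^2\,(y\,{}^tu'_1\,y^{-1}),
\]
and the last two factors are bounded by the Siegel inequalities. If $\nu(1)$ were bounded, the left side would be bounded. Applying a polynomial $f$ with $f(e^{2d_i})=d_i$ for all $i$, we would find that the coding is regular.

Write $\nu(s)=\gamma(s)u''_s$, where both factors are upper unipotent, $\gamma(s)$ is integral, and the off-diagonal entries of $u''_s$ have modulus at most $1/2$. The points $[u''_syy'_s]$ lie in a fixed Siegel set. By (S), $\gamma(s)^{-1}M(t,s)$ lies in a fixed finite set.

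Along a sufficiently fine partition of $[0,1]$, consecutive values of $\gamma$ differ by right factors from a fixed finite set of upper unipotent matrices. Given $m$, the claim lets us choose $t$ so that at least $m$ distinct values occur. Each of the first $m$ distinct values is $\gamma(0)$ times at most $m$ such factors, so it has norm $O(m^{n-1})$. This gives $\gg m$ block products of norm $O(m^{n-1})$.
\end{proof}

\begin{lem}\label{L:tame}
A coding with finitely many complete quotients is tame.
\end{lem}

\begin{proof}
Otherwise there are $i<j$ and a sequence of times along which $y_i/y_j\to\infty$ and $|D(t)_{ij}|\ge\eta>0$. Pass to a subsequence on which the complete quotient is a fixed $\zeta$, the matrices $D(t)$ converge to some $D_\infty$, and each $y_l/y_{l+1}$ converges in $(0,\infty]$. Cut $\{1,\dots,n\}$ into blocks at the infinite limits. Then $i$ and $j$ lie in different blocks. Call a subspace \emph{split} if it is the sum of its intersections with the coordinate subspaces of the blocks.

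The filtration of $D(t)$ is $y^{-1}u^{-1}\zeta=(y^{-1}u^{-1}y)\,y^{-1}\zeta$. Along a further subsequence, $y^{-1}u^{-1}y$ tends to a block diagonal unipotent matrix.

In a member $V$ of $\zeta$, choose a basis whose vectors have their last nonzero coordinates in distinct positions. If this position is $l$ for the basis vector $x$, then $y_l\,y^{-1}x$ tends to a vector supported in the block of $l$, whose last nonzero position is still $l$. These limits are independent, so $y^{-1}V$ tends to a split subspace.

Thus the filtration of $D_\infty$ consists of split subspaces. Being symmetric, $D_\infty$ is a linear combination of the orthogonal projections onto them. So it is block diagonal, contrary to $|(D_\infty)_{ij}|\ge\eta$.
\end{proof}

Let $W_r(t)$ be the span of the last $r$ rows of $B(t)^{-1}$. Its covolume at time $t$ is $V_r:=y_{n-r+1}\cdots y_n$. For $0<r<n$ and every other rational subspace $W$ of dimension $r$,
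\begin{equation}\label{E:cov}
v_W(t)\gg V_r\,y_{n-r}/y_{n-r+1}\gg V_r .
\end{equation}
To see this, take the integral Pl\"ucker coordinates of $W$ in the basis of rows of $B(t)^{-1}$. Let $I$ be the lexicographically first index of a nonzero coordinate. Multiplication by $u$ does not change this coordinate, so $v_W(t)\ge\prod_{i\in I}y_i$. Since $I\ne\{n-r+1,\dots,n\}$, we get \eqref{E:cov}.

\begin{lem}\label{L:linear}
If the coding is tame, there is $Y=\diag(Y_1\ge\dots\ge Y_n)$ with $\log y(t)=tY+O(1)$. If $Y_{n-r}>Y_{n-r+1}$, then $W_r(t)$ is constant for large $t$. In particular, a semistable ray with a tame coding is bounded.
\end{lem}

\begin{proof}
Fix $\lambda\in\R$ and a large constant $b$. For a rational subspace $W$ of dimension $r$, $0\le r\le n$, put
\[
f_W(t)=\lambda rt-b\,r(n-r)-\log v_W(t),\qquad h(t)=\max_Wf_W(t).
\]
On a compact interval, $h$ is the maximum of finitely many $f_W$, so it is continuous. Call $W$ \emph{nearly maximal} at $t$ if $f_W(t)\ge h(t)-1$.

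\emph{Step 1: if $b$ is large and $W$ is nearly maximal at $t$, then one term of \eqref{E:exp} is at least $9/10$ of the sum.} This is trivial for $r=0,n$. Otherwise, the inequality $2f_W(t)\ge f_{W_{r-1}(t)}(t)+f_{W_{r+1}(t)}(t)-2$ and \eqref{E:cov} give
\[
\log\frac{y_{n-r}}{y_{n-r+1}}=\log\frac{V_{r-1}V_{r+1}}{V_r^2}\ge2b-O(1).
\]
Since also $v_W(t)\le eV_r$, \eqref{E:cov} forces $W=W_r(t)$ when $b$ is large. So $(W\otimes\R)ge^{tD}$ is spanned by the last $r$ rows of $\kappa$.

By tameness, $|D(t)_{ij}|\le\eta$ for $i\le n-r<j$, where $\eta\to0$ as $b\to\infty$. The unit Pl\"ucker vector of $(W\otimes\R)ge^{tD}$ is therefore an eigenvector, up to an error $O(\eta)$, of the symmetric derivation of $\bigwedge^r\R^n$ induced by $D$. For small $\eta$, at least $9/10$ of its squared norm lies in one eigenspace. The terms of \eqref{E:exp} are proportional to the squared norms of its components, which proves the assertion.

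\emph{Step 2: $h(t)=\phi t+O(1)$ for some $\phi$.} If the dominant term is $c_se^{2st}$, call $\lambda r-s$ the slope of $W$ at $t$. There are finitely many possible slopes. On an interval where $W$ is nearly maximal, its slope is constant, and $f_W$ differs from an affine function of that slope by a function with values in $[-1/10,0]$.

Among all pairs $(W,t_*)$ with $f_W(t_*)=h(t_*)$, choose one of greatest slope. Suppose that $h-f_W$ reaches $1/2$ after $t_*$, for the first time at $t''$. Choose $W'$ with $f_{W'}(t'')=h(t'')$. Let $t'$ be the last time in $[t_*,t'']$ at which $f_{W'}=f_W$. On $[t',t'']$ both subspaces are nearly maximal, and the slope of $W'$ is at most that of $W$. So $f_{W'}-f_W$ increases by at most $1/5$ on this interval. But it increases by $1/2$.

Hence $f_W\le h<f_W+1/2$ on $[t_*,\infty)$, and Step 2 follows.

\emph{Step 3.} By \eqref{E:cov} and the Siegel inequalities, $h(t)=\sum_i(\lambda t-\log y_i(t))^++O(1)$. Thus, for every $\lambda$,
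\begin{equation}\label{E:leg}
\sum_i(\lambda t-\log y_i(t))^+=\phi(\lambda)\,t+O_\lambda(1).
\end{equation}
The case $\lambda=0$ and $\det y=1$ show that $t^{-1}\log y(t)$ is bounded as $t\to\infty$. Any limit point $Y$ has nonincreasing entries and satisfies $\sum_i(\lambda-Y_i)^+=\phi(\lambda)$ for all $\lambda$. This determines $Y$. Hence $z_i(t):=\log y_i(t)-tY_i=o(t)$.

For $\lambda$ different from all $Y_i$, \eqref{E:leg} gives $\sum_{Y_i<\lambda}z_i=O(1)$. For $\lambda$ equal to some $Y_j$, it then gives $\sum_{Y_i=\lambda}(-z_i)^+=O(1)$. So the $z_i$ are bounded below. Their sum is zero, so they are bounded.

Suppose that $Y_{n-r}>Y_{n-r+1}$. For large $t$, \eqref{E:cov} shows that every subspace of dimension $r$ other than $W_r(t)$ has covolume at least $2V_r$. The functions $\log v_W$ are uniformly Lipschitz. So $W_r(t)$ is locally constant, and hence constant, for large $t$. Its covolume tends to zero because $Y_{n-r+1}+\dots+Y_n<0$. A semistable ray therefore has $Y=0$, and is bounded.
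\end{proof}

\begin{lem}\label{L:flat}
If the coding is regular, there is a symmetric matrix $D^\flat$ of trace zero with $B(t)=ge^{tD^\flat}O(1)$.
\end{lem}

\begin{proof}
Take $Y$ from Lemma \ref{L:linear}. If $Y=0$, we may take $D^\flat=D$. Otherwise write
\[
\widetilde Y(s)=\kappa(s)^{-1}Y\kappa(s)=\sum_aa\,\pi_a(s),
\]
where $a$ runs over the eigenvalues of $Y$ and the $\pi_a$ are orthogonal projections. Then
\begin{equation}\label{E:Y}
B(t)^{-1}ge^{tD}=O(1)\,e^{t\widetilde Y(t)} .
\end{equation}
Regularity and the symmetry of $D(s)$ give $\|\pi_a(s)D\pi_{a'}(s)\|\ll e^{-s|a-a'|}$.

By Lemma \ref{L:linear}, for large $s$ each partial sum $\pi=\sum_{a\le c}\pi_a$ is the projection onto $(W\otimes\R)ge^{sD}$ for a fixed $W$. So it is smooth, with derivative $\pi D(1-\pi)+(1-\pi)D\pi$. Equivalently,
\[
\dot\pi_a=\pi_aS-S\pi_a,\qquad S(s)=\sum_{a<a'}(\pi_aD\pi_{a'}-\pi_{a'}D\pi_a).
\]
As $S$ decays exponentially, $\widetilde Y(s)$ converges to a limit $Y_\infty$. This limit commutes with $D$.

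Fix a large $t$, and put $\Psi(s)=e^{t\widetilde Y(s)}$ for $s\ge t$. Then $\dot\Psi=(\Psi S\Psi^{-1}-S)\Psi$. The coefficient has norm $O(e^{-\delta(s-t)})$, where $\delta$ is the least gap between eigenvalues of $Y$. By Gronwall's inequality, $\Psi(s)\Psi(t)^{-1}$ is bounded uniformly in $s\ge t$ and in $t$. Letting $s\to\infty$, we may replace $\widetilde Y(t)$ by $Y_\infty$ in \eqref{E:Y}. Now take $D^\flat=D-Y_\infty$.
\end{proof}

\subsection{The trichotomy}

\begin{thm}\label{T:tri}
For every expansion of a ray $\varpi$, exactly one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item The expansion terminates, and $N$ is bounded.
\item There is a Heegner geodesic $\varpi_{w,d}$ such that $[B(t)]$ stays at bounded distance from $\varpi_{w,d}(t)$, and $N(X)\asymp\log X$.
\item $N(X)\gg(\log X)^2$.
\end{enumerate}
If $\varpi$ is semistable, then {\rm (i)} does not occur, and {\rm (ii)} is equivalent to each of the following.
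\begin{enumerate}[{\rm (a)}]
\item $\varpi$ is asymptotic to a Heegner geodesic.
\item There are finitely many complete quotients.
\end{enumerate}
\end{thm}

\begin{proof}
The three orders of growth exclude each other. If the coding is not regular, (iii) holds by Lemma \ref{L:unip}. Otherwise apply Lemma \ref{L:flat}. If $D^\flat=0$, then $B$ takes finitely many values, and (i) holds by Lemma \ref{L:mult}.

If $D^\flat\ne0$, an orthogonal diagonalization of $D^\flat$ shows that $[ge^{tD^\flat}]$ is a ray. It is bounded, and $B$ is a coding of it. If it has finitely many complete quotients, Propositions \ref{P:finite} and \ref{P:heeg} give (ii). If not, Proposition \ref{P:gap} gives (iii).

Let $\varpi$ be semistable. In cases (i) and (ii) the coding is regular by Lemma \ref{L:unip}, so $\varpi$ is bounded by Lemma \ref{L:linear}. Then $\varpi(t)$ stays at bounded distance from $[B(t)]$. This excludes (i), and shows that (ii) implies (a). By Proposition \ref{P:heeg}, (a) implies (ii) and (b). Finally, (b) implies (a) by Lemmas \ref{L:tame} and \ref{L:linear} and Proposition \ref{P:finite}.
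\end{proof}

\section{Application to number fields}\label{S:app}

\subsection{Lagrange's theorem in every degree}

For a row vector $\alpha\in\R^{n-1}$, put
\[
g_\alpha=\begin{pmatrix}I_{n-1}&0\\-\alpha&1\end{pmatrix},\qquad D=\diag(1,\dots,1,1-n),\qquad\varpi_\alpha(t)=[g_\alpha e^{tD}].
\]
This is the geodesic of Lagarias and Beukers. It corresponds to the forms
\[
Q_t(p,q)=|p-q\alpha|^2+e^{-2nt}q^2\qquad(p\in\R^{n-1},\ q\in\R).
\]
Its endpoint is given by the hyperplane $z^\perp$, where $z=(\alpha,1)$. So the complete quotients may be identified with the lines $\R zB_k$.

\begin{thm}\label{T:lag}
Take any expansion of $\varpi_\alpha$. If $K_\alpha$ is a field, then $N(X)=O(\log X)$ and $P(m)=O(m)$. Otherwise $N(X)\gg(\log X)^2$ and $P(m)/m\to\infty$.
\end{thm}

\begin{proof}
We first reduce to a semistable ray. Let $W$ be the smallest rational subspace with $z\in W\otimes\R$. Its dimension is $r=\dim_\Q K_\alpha$. Let $W'$ be the Euclidean orthogonal complement of $W\cap\{q=0\}$ in $\{q=0\}$. It is rational.

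For $(p,q)\in W\otimes\R$, the vector $(p-q\alpha,0)=(p,q)-qz$ also lies in $W\otimes\R$. Hence $W$ and $W'$ are orthogonal for every $Q_t$. On $W'$ the form is constant.

Suppose that $r\ge2$. In a basis of $W$, the restrictions of the $Q_t$ define a ray $\varpi'$ in $\h^r$ as in Lemma \ref{L:line}. Its vector $z'$ consists of the coordinates of $z$ in this basis, and these span $K_\alpha$. So $\varpi'$ is semistable. Let $B'$ be the coding given by an expansion of $\varpi'$. If $r=1$, put $B'=1$.

Let $\Theta\in GL_n(\Q)$ have as rows a basis of $W'$ followed by the basis of $W$. We claim that $\diag(I,B'(t)^{-1})\,\Theta\,\varpi_\alpha(t)$ stays in a Siegel set. Represent it by a block diagonal matrix whose first block is constant and whose second block $u'y'$ represents $Q_t|_W$ without rescaling. We need only bound $y'_1$ from above. Every basis of $\Z^r$ contains a vector of length at least $y'_1$, and the lengths of a fixed basis do not increase with $t$. This proves the claim.

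By (S), the matrices $C_t=\diag(I,B'(t)^{-1})\,\Theta\,B(t)$ lie in a finite set. Moreover
\[
M(s,t)=C_s^{-1}\diag\bigl(I,B'(s)^{-1}B'(s+t)\bigr)C_{s+t},\qquad zB(t)=(0,z'B'(t))\,C_t .
\]
For $r=1$, it follows that $N$ is bounded. For $r\ge2$, apply Theorem \ref{T:tri} and Lemma \ref{L:line} to $\varpi'$. This gives both assertions on $N$. It also shows that the lines $\R zB_k$ are infinite in number when $K_\alpha$ is not a field.

Since $A_k\in J$, we have $P(m)\le N(c^m)$ for a constant $c$. This settles the case of a field.

Suppose that $K_\alpha$ is not a field. Let $b_l=(p_l,q_l)$ be the last row of $B_l^{-1}$. When $B(t)=B_l$, the vector $b_lg_\alpha e^{tD}$ has length $y_n(t)\ll1$. Hence $p_l-q_l\alpha\to0$, and the lines $\R b_l$ tend to $\R z$.

An equality $B_k^{-1}B_l=B_{k'}^{-1}B_{l'}$ implies $b_lB_k=b_{l'}B_{k'}$. So if $\R zB_k\ne\R zB_{k'}$, the sets $\{B_k^{-1}B_l\}_{l\ge k}$ and $\{B_{k'}^{-1}B_l\}_{l\ge k'}$ have finite intersection. By Lemma \ref{L:mult}, each contains at least $m/\mu$ block products of length at most $m$. Using $j$ distinct complete quotients, we get $P(m)\ge jm/\mu-O_j(1)$, and $j$ is arbitrary.
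\end{proof}

\subsection{Unit groups}

Let $F$ be a number field of positive unit rank, with a basis $w$.

\begin{dfn}
An element $\epsilon\in F$ is a \emph{period} of an expansion if $CB_k^{-1}w=\epsilon B_l^{-1}w$ for some $k,l$ and some $C\in J$. It is \emph{exact} if one can take $C=I$.
\end{dfn}

The condition says that $\iota(\epsilon)=B_lCB_k^{-1}$, so periods belong to $\U$.

\begin{thm}\label{T:units}~
\begin{enumerate}[{\rm (i)}]
\item Take an expansion of a ray asymptotic to $\varpi_{w,d}$, and let $\mathcal E$ be the group generated by its exact periods. Then $d$ lies in the real span of $L(\mathcal E)$.
\item There are finitely many hyperplanes of $H$, spanned by elements of $\Lambda$ and depending only on $w$ and $\F$, with the following property. For every $d$ outside them, the periods of any expansion of $\varpi_{w,d}$ generate $\U$.
\end{enumerate}
\end{thm}

\begin{proof}
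(i) In \eqref{E:line}, if $C_s=C_t$ then $\epsilon_t/\epsilon_s$ is an exact period. So the $\epsilon_t$ lie in finitely many cosets of $\mathcal E$, and $td$ stays at bounded distance from $L(\mathcal E)$.

(ii) The closed sets $H_B=\Pi^{-1}(B\F)$ form a locally finite family. By \eqref{E:equiv}, $H_{\iota(\epsilon)B}=H_B+L(\epsilon)$.

There is $\eta>0$ such that two of these sets meet whenever their distance is less than $\eta$. Otherwise there would be pairs of disjoint sets containing points at distance tending to zero. After translation by $\Lambda$, these points lie in a compact set. Along a subsequence the two sets are then fixed and the points converge to a common limit, a contradiction.

We claim that $\epsilon\in\U$ is a period whenever $|L(\epsilon)-td|<\eta$ for some $t\in\R$. Choose $s\ge0$ with $s+t\ge0$. Then $sd+L(\epsilon)\in H_{\iota(\epsilon)B(s)}$ and $(s+t)d\in H_{B(s+t)}$. These two sets therefore meet, so $B(s+t)^{-1}\iota(\epsilon)B(s)\in J$. This proves the claim. In particular, all torsion elements are periods.

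Choose a real trigonometric polynomial $f$ on $H/\Lambda$ which has positive mean and is negative outside the open ball of radius $\eta/3$ about $0$. Its nonzero frequencies are finitely many linear forms, integral on $\Lambda$. We exclude their kernels. For any other $d$ and any $x\in H$, the mean of $f$ along $x+\R d$ equals its mean on $H/\Lambda$. So $x+\R d$ passes within $\eta/3$ of $\Lambda$.

Given $\ell\in\Lambda$, join $0$ to $\ell$ by points $x_0,\dots,x_m$ with consecutive distances less than $\eta/3$. Choose $\ell_j\in\Lambda$ within $\eta/3$ of $x_j+\R d$, with $\ell_0=0$ and $\ell_m=\ell$. By the claim, each $\ell_{j+1}-\ell_j$ is the image of a period. Hence the periods generate $\U$.
\end{proof}

\begin{rmk}
In rank one, the only hyperplane is $\{0\}$. In any rank, a set of density one of the directions with integral $d_\sigma$ is allowed in (ii), and these geodesics are among those expanded in \cite{Bek}. There are countably many pairs $(F,w)$. So for a fixed signature, almost every real vector $(d_\sigma)$ works for all of them at once.
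\end{rmk}

\subsection{Failure of periodicity}

Call an infinite expansion of $\varpi$ \emph{periodic} if $(A_k)$ is eventually periodic, or if $\gamma\varpi(t)=\varpi(t+\tau)$ for some $\gamma\in\Gamma$, some $\tau>0$ and all $t$. The second alternative includes the periodicity of Theorem \ref{I:bekki}.

\begin{thm}\label{T:per}~
\begin{enumerate}[{\rm (i)}]
\item If a ray asymptotic to $\varpi_{w,d}$ has a periodic expansion, then $d\in\R L(\epsilon)$ for some $\epsilon\in\U$.
\item Fix $n\ge3$ and real numbers $d_1,\dots,d_n$. Among the totally real fields of degree $n$ without intermediate subfields, only finitely many have a Heegner geodesic with direction $(d_i)$, in some order, that has a periodic expansion. There are none if the $d_i$ are rational.
\item If $\dim_\Q K_\alpha=n$ and an expansion of $\varpi_\alpha$ has eventually periodic partial quotients, then $K_\alpha$ is a quadratic field or a complex cubic field.
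\end{enumerate}
\end{thm}

\begin{proof}
(i) Either kind of periodicity gives $\gamma\in\Gamma$ and times $s_j\to\infty$ such that $\gamma^{-j}B(s_j)$ takes finitely many values. By \eqref{E:line}, so does $\gamma^{-j}\iota(\epsilon_{s_j})$. Two of these values coincide, whence $\gamma^m=\iota(\epsilon)$ for some $m\ge1$ and $\epsilon\in\U$. Then $jL(\epsilon)=s_{jm}d+O(1)$, so $L(\epsilon)$ is a nonzero multiple of $d$.

(ii) After squaring the unit from (i), its conjugates are $e^{\tau d_i}$ for some $\tau\ne0$. Each nonzero power of this unit is irrational, so it generates $F$.

Suppose that the $d_i$ span a line over $\Q$. Then the conjugates generate an infinite cyclic group, on which the Galois group acts by $\pm1$. So there are at most two conjugates, contrary to $n\ge3$.

Otherwise we use the six exponentials theorem \cite[Chapter II]{La}. It states that if $x_1,x_2$ are linearly independent over $\Q$, and so are $\tau_1,\tau_2,\tau_3$, then some $e^{x_i\tau_j}$ is transcendental. Hence the real $\tau$ for which all $e^{\tau d_i}$ are algebraic form a $\Q$-space of dimension at most two. Let $F_0$ be the number field generated by the $e^{\tau d_i}$ as $\tau$ runs over a basis of this space. A power of a conjugate of our unit lies in $F_0$. So $F$ embeds in $F_0$, which has finitely many subfields.

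(iii) We have $P(m)=O(m)$, so $K_\alpha$ is a field by Theorem \ref{T:lag}. By (i) and the proof of Lemma \ref{L:line}, it has a unit with
\begin{equation}\label{E:mink}
|\sigma_1(\epsilon)|>|\sigma_2(\epsilon)|=\dots=|\sigma_n(\epsilon)|,
\end{equation}
where $\sigma_1$ is the inclusion in $\R$.

Such a unit forces the unit rank to be one, as Minkowski showed \cite{Mi2}. Indeed, let $\sigma_i$ and $\sigma_j$ represent distinct places other than $\sigma_1$. Then $\sigma_i(\epsilon)\bar\sigma_i(\epsilon)=\sigma_j(\epsilon)\bar\sigma_j(\epsilon)$. An automorphism taking $\sigma_i$ to $\sigma_1$ makes the left side larger in modulus than the right side, which is absurd.
\end{proof}

\begin{cor}
Let $K_\alpha$ be a field of degree $n$ and unit rank one or two, for example any real cubic field. Let $w$ be the basis dual to $(\alpha,1)$. Then the exact periods of any expansion of $\varpi_\alpha$ generate a subgroup of finite index in $\U$.
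\end{cor}

\begin{proof}
By Theorem \ref{T:units}(i), $L(\mathcal E)$ is nonzero. If it has rank one, there is a unit satisfying \eqref{E:mink}, and then the unit rank is one.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{Vectors of minimal growth}

We construct rays which follow translates of a Heegner geodesic for times that double at each stage.

\begin{prop}\label{P:sharp}
For every $n\ge2$ there are uncountably many $\alpha\in\R^{n-1}$ with $\dim_\Q K_\alpha=n$ and $N(X)\asymp(\log X)^2$.
\end{prop}

\begin{proof}
Let $D=\diag(1,\dots,1,1-n)$. Choose $\beta$ such that $K_\beta$ is a field of degree $n$. Then $\varpi_\beta$ is asymptotic to a Heegner geodesic, and is bounded. We work in $\mathcal X=\Gamma\backslash SL_n(\R)$. Let $Z_D$ be the centralizer of $D$ in $SL_n(\R)$, and put $U=\{{}^tg_v:v\in\R^{n-1}\}$. Note that
\[
g_vg_{v'}=g_{v+v'},\qquad e^{-tD}g_ve^{tD}=g_{e^{nt}v},
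\]
and that the same conjugation contracts $U$. Fix relatively compact open neighborhoods $U_1\subset U$ and $Z_1\subset Z_D$ of the identity.

We use the equidistribution of expanding horospheres \cite[Proposition 2.2.1]{KM}: the sets $xU_1e^{-tD}$ become equidistributed in $\mathcal X$ as $t\to\infty$, uniformly for $x$ in a compact set. Taking $x=\Gamma g_\beta e^{tD}$ shows that $\Gamma g_\beta U$ is dense.

Let $\K$ be the closure of $\bigcup_{t\ge0}\Gamma g_\beta e^{tD}U_1Z_1$, which is compact. Let $V_0,V_1\subset\R^{n-1}$ be open balls with disjoint closures. The sets $U_1Z_1\{g_{-v}:v\in V_i\}$ are open in $SL_n(\R)$. By density and compactness, there is a bounded open set $U_2\ni I$ in $U$ with
\begin{equation}\label{E:cover}
\K\subset\Gamma g_\beta U_2Z_1\{g_{-v}:v\in V_i\}\qquad(i=0,1).
\end{equation}
Choose $T_1$ so large that $e^{-tD}U_2e^{tD}\subset U_1$ for $t\ge T_1$. Put $T_0=0$ and $T_j=2^{j-1}T_1$ for $j\ge1$.

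Given a sequence $i_1,i_2,\dots$ in $\{0,1\}$, we construct $\alpha^{(0)}=\beta,\alpha^{(1)},\dots$ and $\gamma_j\in\Gamma$ with
\[
g_{\alpha^{(j)}}e^{T_jD}\in\gamma_jg_\beta U_2Z_1 .
\]
If this holds for $j$, then $\Gamma g_{\alpha^{(j)}}e^{T_{j+1}D}\in\K$. By \eqref{E:cover}, there is $v_{j+1}\in V_{i_{j+1}}$ such that $\alpha^{(j+1)}=\alpha^{(j)}+e^{-nT_{j+1}}v_{j+1}$ satisfies the condition for $j+1$.

Let $\alpha=\lim\alpha^{(j)}$. If $T_1$ is large, distinct sequences $(i_j)$ give distinct $\alpha$. Since $\alpha-\alpha^{(j)}=O(e^{-nT_{j+1}})$, we have
\[
g_\alpha e^{tD}=\gamma_j\,g_\beta e^{(t-T_j)D}\,O(1)\qquad(T_j\le t\le T_{j+1}),
\]
uniformly in $j$. Thus $\varpi_\alpha$ is bounded, and $\dim_\Q K_\alpha=n$ by Lemma \ref{L:line}.

Let $T\ge T_1$. We count the block products $M(s,t)$ of $\varpi_\alpha$ with $t\le T$. Those for which $[s,s+t]$ lies in a single interval $[T_j,T_{j+1}]$ are block products of $\varpi_\beta$ of the same duration, up to factors from a finite set on both sides. By Proposition \ref{P:heeg}, they take $O(T)$ values in all.

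If $s\ge T$, then $(s,s+t)$ contains at most one $T_j$, so $M(s,t)$ is a product of at most two of these. If $s\le T$, then $M(s,t)$ is determined by two of the $O(T)$ values of $B$ on $[0,2T]$. So there are $O(T^2)$ values, and $N(X)=O((\log X)^2)$ by \eqref{E:M}.

For all but countably many of these $\alpha$, $K_\alpha$ is not a field, and Theorem \ref{T:lag} gives the reverse inequality.
\end{proof}

\subsection{Exact periods can miss the fundamental unit}

Bekki asks in \cite[Section 3.3]{Bek} whether the minimal period always gives a fundamental unit. Theorem \ref{T:units} shows that all units are obtained once comparisons through $J$ are allowed. With exact periods alone, the answer depends on the choices made in the algorithm.

Let $\vartheta=2^{1/3}$ and $w={}^t(\vartheta^2,\vartheta,1)$, and let $\F$ be the LLL-reduced set. The expansion computed in \cite[Section 5.1]{Bek} has $B_{k+6}=\iota(\epsilon)B_k$, where $\epsilon=1+\vartheta+\vartheta^2$ is a fundamental unit. The six vectors $B_k^{-1}w$ with $0\le k<6$ are pairwise nonproportional, and each has coordinates of a single sign.

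The matrix $C=\diag(-1,-1,1)$ preserves $\F$. So replacing $B_k$ by $B_kC$ whenever $\lfloor k/6\rfloor$ is odd gives another expansion of the same geodesic. The altered vectors have coordinates of both signs. Hence two vectors of the new expansion are proportional only if their indices are congruent modulo $12$, and its exact periods are the powers of $\epsilon^2$.

\end{document}
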